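# Magnon-polaron Law for the Specific Heat of a Ferromagnetic Metal in Zero Magnetic Field, and the Effect of the Mn–O–Mn Bond Environment on its Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $T^{3/2}$ term in the specific heat of metallic manganites is usually read from an ideal gas of magnons. We derive it for an interacting model in which quantum spins modulate the hopping of a Fermi sea, couple to quantum vibrations, and feel the random cations around each Mn–O–Mn bond. When the polarized state is stable, the internal energy is the free-electron value plus $\frac32\zeta(5/2)(4\pi D)^{-3/2}T^{5/2}+o(T^{5/2})$, at fixed spin and fixed couplings. The magnon-polaron stiffness $D$ is given by an exact variational formula, and it also fixes the magnetization in a field proportional to $T$. Stability is proved in two regimes, one of which needs no direct exchange. The Berry phase of double exchange is not included.

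## 1 Introduction

The manganites $R_{1-x}A_x\mathrm{MnO}_3$ with $x$ near 0.3 are ferromagnetic metals at low temperature. Their carriers hop more easily between aligned Mn spins [2]. A spin wave therefore carries electron–hole pairs and oxygen displacements with it, through a lattice made irregular by the cations. Ausloos et al. [1] observed a $T^{3/2}$ regime in the specific heat of $\mathrm{La}_{0.6}\mathrm{Y}_{0.1}\mathrm{Ca}_{0.3}\mathrm{MnO}_3$ and attributed it to magnon-polarons. They also proposed that the exchange on a bond is set by the four surrounding cations. Their identification uses the ideal Bose gas formula, and gives no amplitude.

Spin waves in double-exchange metals have been treated by expansions in $1/S$ [3], and with disorder [4] or phonons [5]. A response formula for the stiffness is reviewed in [5]. These works do not prove that the thermodynamics is that of ideal magnons.

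The proofs known to us concern spins alone. Correggi, Giuliani and Seiringer obtained the free energy of the three-dimensional Heisenberg ferromagnet [6]. Lower dimensions were settled in [7,8]. Recent preprints establish the spontaneous magnetization and Bloch's law for finite-range Heisenberg couplings [9].

A metal raises two further difficulties. First, there is no isolated magnon band, since a uniform spin flip together with an electron–hole pair has arbitrarily low energy at small nonzero momentum. Second, the magnon free energy, of order $T^{5/2}$, is smaller than the electronic one, of order $T^2$. Even the exact free energy through order $T^{5/2}$ does not then yield the magnon energy by convexity.

In the present paper we overcome both difficulties for a model with spin-dependent hopping. The division into boxes and the energy cutoff follow [6]. The correctors and the duality argument come from homogenization theory [10]. The upper bound uses Roepstorff's inequality [11], applied to dressed operators.

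## 2 Theoretical results

Take a periodic cubic lattice of side $L$, with unit spacing and $k_B=1$. Each site carries a spin $S\ge\frac12$ and a spinless electron mode $c_x$. Each bond $b=\langle xy\rangle$ carries an oscillator with coordinate $q_b$, number operator $n_b$ and frequency $\omega_0>0$. With $S_b$ the total spin of the bond, put

$$w_b=S^2-\mathbf S_x\cdot\mathbf S_y,\qquad v_b=\frac{2S-S_b}{2S+1},\qquad K_b=c_x^\dagger c_y+c_y^\dagger c_x .$$

Then $0\le v_b\le1$ and $w_b/(2S(2S+1))\le v_b\le 2w_b/(2S+1)^2$. The Hamiltonian is

$$H=H_0+\sum_bV_b,\qquad V_b=J_b(q_b)\,w_b+\alpha_b\,t\,K_b\,v_b, \tag{1}$$

$$H_0=-t\sum_bK_b-\mu\sum_xc_x^\dagger c_x+\omega_0\sum_bn_b-E_0 .$$

Here $|\mu|<6t$, and $E_0$ makes the energy of the ground state $\Omega$ of $H_0$ vanish. The hopping amplitude is $t(1-\alpha_bv_b)$. For $\alpha_b=1$ this is the Anderson–Hasegawa amplitude $t(S_b+1)/(2S+1)$ [2].

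Cations of finitely many species occupy the cube centers, independently and with a common law. The number $\alpha_b\ge0$ and the bounded real function $J_b$ depend symmetrically on the four cations around $b$. A magnetic field adds $hN$ to $H$, where $N=\sum_x(S-S_x^z)$.

We call the ferromagnet *stable* if there is $\kappa\in(0,1]$ such that, for all large $L$, all cation arrangements and every set $\mathcal B$ of bonds,

$$H_0+\sum_{b\in\mathcal B}V_b\ \ge\ \kappa\Big(H_0+\sum_{b\in\mathcal B}w_b\Big). \tag{2}$$

**Proposition.** *Stability holds in each of the following cases.*

*(a) $\inf J_b>2t\max\alpha_b/(2S+1)^2$, for any strength of the spin-dependent hopping.*

*(b) $0<\min\alpha_b\le\max\alpha_b\le\alpha_0$ and $\inf J_b\ge-c_0t\min\alpha_b$, where $\alpha_0,c_0>0$ depend only on $\mu/t$ and $S$.*

In case (b) the electrons alone produce the ferromagnetism, even against a weak antiferromagnetic superexchange.

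To define the stiffness, let $a_x=S_x^+/\sqrt{2S}$, and let $\psi(x)$ be vectors of the electron–phonon Fock space on $\mathbb Z^3$. The state $\sum_x\psi(x)\otimes a_x^\dagger|{\uparrow\cdots\uparrow}\rangle$ has energy

$$\mathcal E(\psi)=\sum_x\langle\psi(x),H_0\psi(x)\rangle+\sum_b\langle\nabla_b\psi,O_b\nabla_b\psi\rangle,\qquad O_b=SJ_b(q_b)+\frac{\alpha_btK_b}{4S+2}.$$

Let $\chi$ be a square-integrable Fock vector depending on the cations, with finite mean energy. Let $\chi_x$ be its translate, both the cations and the vector being shifted. With $\Gamma_i=p_i\Omega+\chi_{e_i}-\chi$ and $\mathbb E$ the cation average, set

$$\mathcal D(p,\chi)=\mathbb E\Big[\langle\chi,H_0\chi\rangle+\sum_{i=1}^3\langle\Gamma_i,O_{\langle0e_i\rangle}\Gamma_i\rangle\Big],\qquad D|p|^2=\inf_\chi\mathcal D(p,\chi). \tag{3}$$

The infimum is a multiple of $|p|^2$ by cubic symmetry.

Let $f$ be the quenched free energy per site for $L\to\infty$, at fixed $\mu$. Let $u=f-T\partial_Tf$ and $n=\partial_hf$, with either one-sided derivative. Let $f_e$ and $u_e$ be the thermal free energy and energy of the free electrons.

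**Theorem.** *Assume (2). Then $D\ge\kappa S$. With $A=\zeta(5/2)/(4\pi D)^{3/2}$, in zero field and as $T\to0$,*

$$f=f_e-AT^{5/2}+o(T^{5/2}), \tag{4}$$

$$u=u_e+\tfrac32AT^{5/2}+o(T^{5/2}). \tag{5}$$

*Moreover, for every fixed $a>0$, the magnetization deficit in the field $h=aT$ is*

$$n=\mathrm{Li}_{3/2}(e^{-a})\,(T/4\pi D)^{3/2}\,(1+o(1)). \tag{6}$$

Away from the van Hove energies $\mu=\pm2t$, one has $u_e=\gamma T^2/2+O(T^4)$, where $\gamma$ is $\pi^2/3$ times the density of states. For any fixed ratio $T'/T>1$, the heat absorbed between $T$ and $T'$ is therefore $\int_T^{T'}C_V(\tau)\,d\tau+o(T^{5/2})$, with

$$C_V(T)=\gamma T+\tfrac{15}{4}\,\zeta(5/2)\,(T/4\pi D)^{3/2}. \tag{7}$$

For $\alpha_b=0$ and constant $J$ one has $D=SJ$, and (4) is the asymptotic formula of [6].

## 3 Discussion

We now prove these statements. Constants $C$ depend only on the model. Brackets around an extensive operator denote its expectation per site, averaged over the cations, and $s$ is the averaged entropy per site. States are *covariant*: shifting the cations shifts the state. Put $W=\sum_bw_b$.

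The limit $L\to\infty$ is taken first, along multiples of all cube sides used below. It suffices to work where $f$ is differentiable, since one-sided derivatives follow by taking limits. Testing (2) on vectors created by local operators shows that it also holds on $\mathbb Z^3$ for finite $\mathcal B$.

### Separation of the Fermi surface

Let $\xi_k=-2t\sum_i\cos k_i-\mu$, and let $P_\pm$ project on $\xi\ge0$ and $\xi<0$. The quasiparticles $d=P_+c+P_-c^\dagger$ have vacuum $\Omega$ and energies $|\xi_k|$. In terms of them,

$$c_x=d(\zeta_x^+)+d^\dagger(\zeta_x^-),\qquad\zeta_x^\pm=P_\pm\delta_x .$$

By *compression* to a subspace of modes we mean taking the expectation in the vacuum of all orthogonal modes. It preserves operator inequalities.

Suppose the components of $\zeta_x^\pm,\zeta_y^\pm$ outside the subspace have norm at most $\sigma$. Compression then changes $K_b$ by at most $C\sigma$ in norm. Since $v_b$ commutes with $K_b$ and $0\le v_b\le Cw_b$, the compressed operator $V_b'$ obeys

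$$\pm(V_b-V_b')\le C\sigma\,w_b. \tag{8}$$

Fix a small $\Delta\le\min(1,\omega_0)$. Call the modes with $|\xi|<\Delta$ the *shell*, and the others *far*. Let $H_s$ be the free energy operator $\sum|\xi_k|d_k^\dagger d_k$ of the shell, and let $H_f$ be the compression of $H$ to the far modes. The density of states is bounded, so $\sigma^2\le C\Delta$. Also $H_f\ge\kappa W$ by (2). Hence

$$(1-\eta)H_f\le H-H_s\le(1+\eta)H_f,\qquad\eta=C\sqrt\Delta. \tag{9}$$

The shell energy appears with coefficient exactly one, which will preserve the $T^2$ term.

Let $H_\Delta$ be $H$ with $|\xi_k|$ replaced by $\max(|\xi_k|,\Delta)$. It satisfies (2), its stiffness is $D_\Delta\ge D$, and its compression to the far modes is again $H_f$. Its free part is at least $\Delta\mathcal N$, where $\mathcal N$ counts quasiparticles and phonons.

Tile the lattice by cubes $Q$ of side $R$. Let $Q^\circ$ be the inner cube, at distance at least $\sqrt R$ from the outside of $Q$. Let $P_Q^{\rm odd}$ and $P_Q^{\rm ev}$ project on an odd or even number of quasiparticles in $Q$. Put

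$$Y=\Big\langle\sum_QP_Q^{\rm odd}\sum_{b\subset Q^\circ}w_b\Big\rangle .$$

**Lemma 1.** *Fix $\Delta$ and $\varepsilon>0$. For every large enough $R$, and then all small enough $T$, every covariant state obeys*

$$\langle H_\Delta\rangle-Ts\ \ge\ -(A+\varepsilon)T^{5/2}+\tfrac\kappa2Y. \tag{10}$$

The term $Y$ will be needed for the energy. We prove the lemma in the next two parts.

### One reversed spin in a cube

Let $\mathcal E_Q$ be the form $\mathcal E$ of $H_\Delta$, restricted to the sites and bonds of $Q^\circ$. Write $\psi=\psi^0\Omega+\psi^\perp$ with $\psi^\perp\perp\Omega$. Stability gives

$$\mathcal E_Q(\psi)\ge\kappa\Delta\sum_x\|\psi^\perp(x)\|^2+\kappa S\sum_b\|\nabla_b\psi\|^2. \tag{11}$$

The same argument for $H$, averaged over a large cube, gives $\mathcal D(p,\chi)\ge\kappa S\,\mathbb E\sum_i\|\Gamma_i\|^2\ge\kappa S|p|^2$. Thus $D\ge\kappa S$.

Let $\nu$ be the number of bonds of $Q^\circ$ parallel to a given axis. Let $G_i$ be the sum of $\nabla_b\psi^0$ over those parallel to $e_i$. Call $Q$ *good* if

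$$\mathcal E_Q(\psi)\ge(D-\varepsilon)\,|G|^2/\nu\qquad\text{for all }\psi. \tag{12}$$

**Lemma 2.** *The probability that $Q$ is good tends to one as $R\to\infty$.*

*Proof.* For $H_\Delta$, the form (3) is coercive in $\chi^\perp$ and in the gradient of $\chi^0$. It therefore has a minimizer in the completed space, linear in $p$. This gives a function $\Phi(x)$ whose gradients $\Gamma_b$ and component $\Phi^\perp(x)$ are stationary and square integrable.

The Euler–Lagrange equations say two things. The component of the harmonic equation orthogonal to $\Omega$ holds at every site. The current $j_b=\langle\Omega,O_b\Gamma_b\rangle$ is divergence free, with mean $D_\Delta p$. Summation by parts gives

$$\mathcal E_Q(\Phi,\psi)=\sum_{b\subset Q^\circ}\bar j_b\nabla_b\psi^0+\text{boundary term}.$$

The boundary term is at most $C\big(\sum_{b\in\partial Q^\circ}\|\Gamma_b\|^2\big)^{1/2}\|\psi^\perp\|$. The sum in parentheses has mean $O(R^2)|p|^2$.

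By the spectral theorem for the shifts, the divergence-free, mean-zero field $j-D_\Delta p$ is a mean-square limit of lattice curls of stationary fields. For a curl, only the $O(R^2)$ plaquettes crossing the boundary contribute to $\sum\bar j_b\nabla_b\psi^0$. Using (11) and the ergodic theorem, we obtain $\vartheta_Q\to0$ in probability such that, for all $p$ and $\psi$,

$$|\mathcal E_Q(\Phi,\psi)-D_\Delta\,\bar p\cdot G|\le\vartheta_Q|p|\sqrt{\nu\,\mathcal E_Q(\psi)},\qquad\mathcal E_Q(\Phi)\le(D_\Delta+\vartheta_Q)\,\nu|p|^2 .$$

Positivity gives $\mathcal E_Q(\psi)\ge2\,\mathrm{Re}\,\mathcal E_Q(\Phi,\psi)-\mathcal E_Q(\Phi)$. With $p=G/\nu$ this yields $(1+\vartheta_Q)\mathcal E_Q(\psi)\ge(D_\Delta-2\vartheta_Q)|G|^2/\nu$. ∎

Different cubes are good independently, since they involve different cations. Let $\delta_R\to0$ bound both $R^{-1/2}$ and the probability that a cube is not good.

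### Many reversed spins

*Localization.* Start from $H_\Delta$ on $\mathbb Z^3$, keeping only the $V_b$ with $b\subset Q^\circ$. Compress it to the quasiparticle modes in $Q$ and the oscillators of $Q^\circ$, and call the result $H_Q$. This operator is rotation invariant, conserves the quasiparticle parity, and obeys $H_Q\ge\kappa\sum_{b\subset Q^\circ}w_b$.

In a covariant state, passing from $H_\Delta$ to $\sum_QH_Q$ involves three changes.

- Cutting the quasiparticle hopping between cubes replaces the continuous function $\max(|\xi|,\Delta)$ by its Fejér mean, which converges uniformly.
- Dropping the bonds outside the inner cubes loses at most $CR^{-1/2}\langle W\rangle$.
- Compressing the other $V_b$ loses $o_R(1)\langle W\rangle$, by (8).

The kernels on the torus converge to those on $\mathbb Z^3$. We make these changes in a fraction $1-\varepsilon$ of $H_\Delta$ and apply (2) to the rest. For large $R$, with $\varepsilon_1=\varepsilon\kappa\Delta/2$, this gives

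$$\langle H_\Delta\rangle\ge(1-\varepsilon)\Big\langle\sum_QH_QP_Q^{\rm ev}\Big\rangle+\varepsilon_1\langle\mathcal N+W\rangle+\tfrac\kappa2Y. \tag{13}$$

Choose three lengths, each $R$ times a power of two, and a cutoff:

$$\ell\asymp T^{-0.51},\qquad\ell_0\asymp T^{-0.49},\qquad r\asymp T^{-0.425},\qquad E_*=T^{0.93}.$$

Divide the lattice into *boxes* of side $\ell$, and drop the $w_b$ that join different boxes. In one box put

$$\mathsf K=(1-\varepsilon)\sum_QH_QP_Q^{\rm ev}+\varepsilon_1(\mathcal N+W),\qquad Z=\mathrm{Tr}\,e^{-\mathsf K/T}.$$

By the Gibbs variational principle, it remains to show that $\mathbb E\ln Z\le(A+C\varepsilon)\ell^3T^{3/2}$. In the rest of this part, constants may depend on $\varepsilon_1$, and operators refer to the box.

*Cutoffs.* Proposition 5.2 of [6] states that on a cube of side $m$ with total spin $S_{\rm tot}$,

$$W\ge C^{-1}m^{-2}\,(Sm^3-S_{\rm tot}). \tag{14}$$

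There are at most $(2Sm^3+1)m^{3j}$ states with $S_{\rm tot}=Sm^3-j$. Summing over $j$ in cubes of side $\ell_0$, where $T\ell_0^2\asymp T^{0.02}$, gives

$$\ln\mathrm{Tr}\,e^{-\varepsilon_1(\mathcal N+W)/2T}\le CT^{-0.06}\ln(1/T). \tag{15}$$

So the eigenvalues of $\mathsf K$ above $E_*$ contribute at most $1$ to $Z$. By (14), every remaining multiplet has its highest-weight member in a sector $N=M$ with $M\le M_*=CT^{-0.09}$. Therefore

$$Z\le1+(2S\ell^3+1)\sum_{M\le M_*}\mathrm{Tr}_{N=M}\,e^{-\mathsf K/T}. \tag{16}$$

*Reduction to spins.* Let $\Pi_Q$ project on no reversed spin in $Q^\circ$, and let $\Pi_b$ do the same for the bond $b$. Let $\mathsf G_{Q,i}$ be the sum of $\nabla_ba$ over the bonds of $Q^\circ$ parallel to $e_i$. Put

$$X_Q=\nu^{-1}\sum_i\mathsf G_{Q,i}^\dagger\Pi_Q\mathsf G_{Q,i},\qquad X=\sum_{Q\ \rm good}X_Q .$$

The operator $X_Q$ vanishes unless $Q^\circ$ has exactly one reversed spin, and $\|X_Q\|\le C/R$.

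For a good cube, (12) bounds $H_QP_Q^{\rm ev}$ below by $(D-\varepsilon)X_Q$ times the projector on the vacuum of $Q$. That projector is at least $1-\mathcal N_Q$. For large $R$, with $D'=(1-\varepsilon)(D-\varepsilon)$, it follows that

$$\mathsf K\ge\mathsf K'+\tfrac12\varepsilon_1\mathcal N,\qquad\mathsf K'=D'X+\varepsilon_1W .$$

The trace of $e^{-\varepsilon_1\mathcal N/2T}$ over electrons and phonons is at most $2$. By (15), the eigenvalues of $\mathsf K'$ above $E_*$ again contribute at most $1$.

*Comparison with bosons.* Divide the box into *blocks* $B$ of side $r$. We may assume that in every block the fraction of cubes that are not good is at most $2\delta_R$. Indeed, by Hoeffding's inequality the opposite event is rarer than any power of $T$, and (15) bounds $\ln Z$ on it.

Let $\psi$ be a unit vector with $M\le M_*$ reversed spins and $\langle\mathsf K'\rangle_\psi\le E_*$. Let $P$ project on maximal total spin in every block. By (14),

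$$\|(1-P)\psi\|^2\le Cr^2E_*=o(1). \tag{17}$$

The range of $P$ in this sector is the space of $M$ bosons $\beta_B$ living on the blocks. The operators $\mathsf b_B=r^{-3/2}\sum_{x\in B}a_x$ commute with $P$, and on this range they differ from $\beta_B$ by $O(M^{3/2}/r^3)$ in norm. Summing over adjacent blocks, put

$$\mathcal L=r^{-2}\sum_{\langle BB'\rangle}(\beta_{B'}-\beta_B)^\dagger(\beta_{B'}-\beta_B).$$

For $B'=B+re_i$, telescoping along $e_i$ gives

$$r^{3/2}(\mathsf b_{B'}-\mathsf b_B)=\sum_b\tau_b\nabla_ba,\qquad0\le\tau_b\le r,\qquad\sum_b\tau_b=r^4 .$$

For a given bond, the sum of $\tau_b$ over all pairs $BB'$ is at most $r$.

On each good inner cube replace $\tau_b$ by its mean $\tau_Q$, and let $\tau_b'$ be the remaining weights on all bonds. Since $\tau_b$ varies by at most $R$ in a cube, $\sum_b\tau_b'^2\le C\delta_Rr^5$ for small $T$. The telescoped sum splits into three parts:

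$$\sum_Q\tau_Q\Pi_Q\mathsf G_{Q,i}+\sum_b\tau'_b\Pi_b\nabla_ba+\Big[\sum_Q\tau_Q(1-\Pi_Q)\mathsf G_{Q,i}+\sum_b\tau'_b(1-\Pi_b)\nabla_ba\Big].$$

Apply each part to $\psi$, and sum $r^{-5}\|\cdot\|^2$ over the pairs $BB'$.

- The first part gives at most $\langle X\rangle_\psi$, by Cauchy–Schwarz and $\sum_Q\nu\tau_Q\le r^4$.
- The second gives at most $C\delta_R\langle W\rangle_\psi$, because $(\nabla_ba)^\dagger\Pi_b\nabla_ba\le w_b/S$.
- For the third, use $\|\sum_U(1-\Pi_U)\phi_U\|^2\le\|\sum_U(1-\Pi_U)\|\sum_U\|\phi_U\|^2$, where $U$ runs over cubes or over bonds. Here $\sum_U(1-\Pi_U)\le6N$, and $\sum_b\|\nabla_ba\,\psi\|^2\le CM$. The result is at most $C_RM^2/r^3=o(T)$.

Consequently

$$\langle\mathcal L\rangle_{P\psi}^{1/2}\le\langle X\rangle_\psi^{1/2}+\big(C\delta_R\langle W\rangle_\psi\big)^{1/2}+o(\sqrt T)\le\Big(\frac1{D'}+\frac{C\delta_R}{\varepsilon_1}\Big)^{1/2}\langle\mathsf K'\rangle_\psi^{1/2}+o(\sqrt T).$$

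Take $R$ large and use (17) with the min–max principle. The ordered eigenvalues in the sector $M$ then satisfy

$$D''\lambda_j(\mathcal L)\le\lambda_j(\mathsf K')+o(T),\qquad D''=D'/(1+\varepsilon),$$

whenever $\lambda_j(\mathsf K')\le E_*$.

The one-boson levels of $\mathcal L$ are $\epsilon_k=r^{-2}\sum_i(2-2\cos rk_i)$, with $k_i=\pi m_i/\ell$ and $0\le m_i<\ell/r$. At fixed $M$, the occupation of the zero mode is determined by the others. Hence (16) gives

$$\ln Z\le-\sum_{k\ne0}\ln\big(1-e^{-D''\epsilon_k/T}\big)+C\ln\frac1T=\ell^3T^{3/2}\Big[\frac{\zeta(5/2)}{(4\pi D'')^{3/2}}+o(1)\Big].$$

The last step is a Riemann sum, since $\ell\sqrt T\asymp T^{-0.01}\to\infty$ and $r\sqrt T\to0$. Renaming $\varepsilon$ proves Lemma 1. ∎

### Free energy and magnetization

*Lower bound.* Take the Gibbs state of $H$. Let $s_s$ be the entropy of its marginal on the shell, and $s_f$ that of its marginal on everything else. Adjoin an empty copy of the shell to the second marginal, and apply Lemma 1 at temperature $T/z$. For $\frac12\le z\le2$,

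$$z\langle H_f\rangle-Ts_f\ge-(A+\varepsilon)z^{-3/2}T^{5/2}+\tfrac\kappa4Y. \tag{18}$$

Subadditivity of the entropy and (9) give

$$f\ge\big[\langle H_s\rangle-Ts_s\big]+\big[(1-\eta)\langle H_f\rangle-Ts_f\big]. \tag{19}$$

The first bracket is at least the free shell value $f_s$, and $f_s\ge f_e$. Letting $T\to0$, and then $\varepsilon,\Delta\to0$, proves the lower bound in (4).

*Upper bound.* Choose $\chi_1,\chi_2,\chi_3$ with $\mathcal D(p,\sum_jp_j\chi_j)\le(D+\varepsilon)|p|^2$ for all $p$. Their parts of odd fermion parity can be dropped, since (3) does not mix parities.

By density we may take $\chi_j=\Xi_j\Omega$, with $\Xi_j$ bounded, even and local. Here $\Xi_j$ depends on finitely many cations and is of finite rank in the number basis of each oscillator it involves. Such approximations exist because each $d^\dagger(\phi)$ is a norm limit of local combinations of $c$ and $c^\dagger$. Define the dressed magnon

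$$\tilde a_k^\dagger=L^{-3/2}\sum_xe^{ik\cdot x}\Big(1+i\sum_jk_j\Xi_{j,x}\Big)a_x^\dagger .$$

Work in the Gibbs state with field $h=aT$. The lower bound at temperature $2T$, with the variational principle, gives $\langle H+hN\rangle\le CT^2$. By (2), the densities of reversed spins, phonons and quasiparticles therefore tend to zero. Local expectations thus converge to those of $\Omega\otimes|{\uparrow\cdots\uparrow}\rangle$.

Let $x_k$, $y_k$ and $\Lambda_k$ be the expectations of $\tilde a_k^\dagger\tilde a_k$, $[\tilde a_k,\tilde a_k^\dagger]$ and $[\tilde a_k,[H,\tilde a_k^\dagger]]$, averaged over the cations and over $\pm k$. Roepstorff's inequality [11] gives

$$y_k\ln(1+y_k/x_k)\le(\Lambda_k+hy_k)/T. \tag{20}$$

Indeed, with Gibbs weights $p_m$, the right side is the average of

$$\sum_{m,m'}|\langle m'|\tilde a_k^\dagger|m\rangle|^2(p_m-p_{m'})\ln(p_m/p_{m'}),$$

and the function $(p-p')\ln(p/p')$ is jointly convex and homogeneous.

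The function $\Lambda_k$ is a finite sum of monomials in $k$ times exponentials. Its coefficients are expectations of fixed bounded local operators. It is even, and $\Lambda_0=0$ by rotation invariance. So it is a quadratic form plus $O(|k|^4)$, uniformly in $T$.

As $T\to0$ this quadratic form tends to its ground-state value $\mathcal D(k,\sum_jk_j\chi_j)$. For $|k|\le K\sqrt T$, with $K$ fixed, we therefore have $\Lambda_k\le(D+2\varepsilon)|k|^2$ and $y_k=1+o(1)$.

Parseval's identity and $a_x^\dagger a_x\le S-S_x^z$ give $L^{-3}\sum_{|k|\le K\sqrt T}x_k\le(1+o(1))\,n$. Insert (20), and let $T\to0$, $K\to\infty$ and $\varepsilon\to0$. This yields

$$\liminf_{T\to0}T^{-3/2}n(T,aT)\ge\mathrm{Li}_{3/2}(e^{-a})/(4\pi D)^{3/2}. \tag{21}$$

In an infinite field all $V_b$ vanish, so

$$f(T,0)=f_e+O(e^{-\omega_0/T})-T\int_0^\infty n(T,aT)\,da .$$

The right side of (21) integrates to $A$. Fatou's lemma gives the upper bound in (4).

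By (4), the integral of $T^{-3/2}n$ converges to $A$. Together with (21), this gives convergence in $L^1(da)$. Since $n$ is monotone in $a$ and the limit is continuous, (6) follows.

### Internal energy

Return to the zero-field Gibbs state $\rho$. Take $\varepsilon=\eta$, and take $R$ so large that $R^{-1/2}$ and the norms of $\zeta_x^\pm$ outside $Q$, for $x\in Q^\circ$, are below $\eta$. Constants here do not depend on $\Delta$ or $R$.

Let $F_s=\langle H_s\rangle-Ts_s-f_s\ge0$. For small $T$, (4), (18) and (19) give

$$F_s+Y\le C\eta T^{5/2},\qquad(1-\eta)\langle H_f\rangle-Ts_f\le-(A-\eta)T^{5/2}. \tag{22}$$

Subtract (18), at $z=1-\eta\pm\sqrt\eta$, from the second inequality. This gives

$$\langle H_f\rangle=\big(\tfrac32A+O(\sqrt\eta)\big)T^{5/2},\qquad\langle W\rangle\le CT^{5/2}. \tag{23}$$

It remains to show that the shell has the free-electron energy to the same accuracy. Split it into layers $jT\le|\xi|<(j+1)T$, for $0\le j<j_*=\lceil2\ln(1/T)\rceil$, with energy operators $H_j$. Call the remainder $H_m$.

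The variational principle for $H_s-\frac12H_m$ gives $F_s\ge\frac12\langle H_m\rangle-CT^2e^{-j_*/2}$. Hence $\langle H_m\rangle\le C\eta T^{5/2}$. The modes beyond $j_*T$ contribute $o(T^{5/2})$ to $u_e$.

Let $F_j\ge0$ be the excess free energy of the marginal of $\rho$ on layer $j$, relative to the free Gibbs state of $H_j$. Let $\rho'$ be the product of that Gibbs state with the marginal of $\rho$ on everything else. Put $I_j=\sum_b(V_b-V_b')$, where the compression removes layer $j$. Minimality of $\rho$ and subadditivity give

$$F_j\le\langle I_j\rangle_{\rho'}-\langle I_j\rangle_\rho .$$

The layer part of $c_x$ has norm at most $C\sqrt T$, and the rest of its shell part has norm at most $C\sqrt\Delta$. The terms of $I_j$ with no far operator therefore contribute at most $C\eta\sqrt T\langle W\rangle$ in either state.

Every other term is $v_b$ times one layer operator and one far operator. Its expectation in $\rho'$ vanishes by parity.

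To estimate it in $\rho$, adjoin the empty copy of the shell used in (18). The far operator may then be replaced, with an error $C\eta$ in norm, by one that creates or removes a quasiparticle inside the cube $Q$ containing $b$. Bonds outside the inner cubes cost a further $C\eta\sqrt T\langle W\rangle$.

The modified term commutes with $v_b$ and reverses the parity of $Q$. One of the two vectors in its expectation must therefore be projected by $P_Q^{\rm odd}$. Cauchy–Schwarz, with (22) and (23), gives

$$F_j\le C\sqrt T\Big[\sqrt{Y\langle W\rangle}+\eta\langle W\rangle\Big]\le C\sqrt\eta\,T^3. \tag{24}$$

Let $u_j$ be the free value of $\langle H_j\rangle$. For $|\lambda|\le\frac12$, the free energy of $(1+\lambda)H_j$ has second derivative in $\lambda$ bounded by $CT^2e^{-j/4}$ in modulus. The variational principle gives

$$F_j\ge-\lambda\big(\langle H_j\rangle-u_j\big)-C\lambda^2T^2e^{-j/4}.$$

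Choose $\lambda=\pm\eta^{1/4}T^{1/2}e^{j/8}$, which is admissible for $j<j_*$. Then (24) yields

$$|\langle H_j\rangle-u_j|\le C\eta^{1/4}T^{5/2}e^{-j/8}.$$

Summing over $j$, and using (9) and (23), we find $u=u_e+\big(\frac32A+O(\eta^{1/4})\big)T^{5/2}$. Letting $\Delta\to0$ proves (5) and completes the proof of the Theorem. ∎

### Stability

Case (a) of the Proposition follows from $\|K_b\|=1$ and $v_b\le2w_b/(2S+1)^2$.

For case (b), the Fermi-sea average $\bar K$ of $K_b$ is positive when $|\mu|<6t$. Choose $\Delta$ so that compression to the far modes changes $K_b$ by at most $\bar K/4$. The compressed operator is $\bar K$ plus normal-ordered quadratic terms. For $\|\phi'\|\le1$ and any $\varepsilon>0$,

$$d^\dagger(\phi)d^\dagger(\phi')+{\rm h.c.}\ge-\varepsilon-\varepsilon^{-1}d^\dagger(\phi)d(\phi).$$

The number-conserving terms are bounded by occupation numbers directly. Thus $K_b\ge\bar K/2-m_b$, where $m_b\ge0$ is a multiple of a sum of far occupation numbers, and $t\sum_bm_b\le CH_0$. Since $0\le v_b\le1$,

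$$\alpha_btK_bv_b\ge\tfrac12\alpha_bt\bar K\,v_b-\alpha_bt\,m_b .$$

Taking $\alpha_0=1/(2C)$ and $c_0=\bar K/(8S(2S+1))$ gives (2). ∎

### Effect of the bond environment

Let $\bar O=\mathbb E\langle\Omega,O_b\Omega\rangle$ be the mean-field stiffness, and put $\theta=\sup\|O_b-\bar O\|/\bar O$. Let $m(dE,dk)$ be the joint spectral measure, for $H_0$ and the shifts, of the vector $(O_{\langle0e_1\rangle}-\bar O)\Omega$. With $\hat k_i=2\sin(k_i/2)$, define

$$\Sigma=\int\frac{\hat k_1^2}{E+\bar O|\hat k|^2}\,m(dE,dk).$$

In (3), the part quadratic in $\chi$ lies between $1-\theta$ and $1+\theta$ times the same form with $O_b$ replaced by $\bar O$. Completing the square gives

$$\bar O-\frac{\Sigma}{1-\theta}\le D\le\bar O-\frac{\Sigma}{1+\theta}, \tag{25}$$

where the lower bound requires $\theta<1$.

The vector above has orthogonal vacuum, phonon and electron–hole components. So $\Sigma$ is a sum of three nonnegative terms, and each mechanism raises the amplitude $A$ above its mean-field value.

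Suppose, for instance, that $\langle\Omega,O_b\Omega\rangle$ is linear, with slope $O'$, in the mean radius of the four cations. If the radii have variance $\sigma_A^2$, the disorder term is

$$\Sigma_{\rm dis}=\frac{O'^2\sigma_A^2}{\bar O}\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\cos^2\frac{k_2}2\,\cos^2\frac{k_3}2\;\frac{\hat k_1^2}{|\hat k|^2}.$$

The cosines arise because neighboring parallel bonds share cations. For small $\theta$, the stiffness therefore falls linearly with the size variance. This is the same form as the empirical law of [12] for the transition temperature.

## 4 Conclusion

For the model (1), the magnon-polaron term proposed in [1] is exact at low temperature and has a definite amplitude. It adds to an unchanged linear electronic term. Electrons, vibrations and all bond environments enter it through the single constant $D$, which can be measured independently through (6). The spin-wave law, proved earlier for Heisenberg models, thus holds in the presence of a Fermi surface, where it is a subleading term.

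Several limits should be kept in mind.

- The model omits the Berry phase of the full quantum double-exchange Hamiltonian [13], acoustic phonons, and disorder in the hopping of the fully polarized state.
- Stability is not proved for $\alpha_b=1$ without direct exchange.
- Equation (7) is proved for heat pulses of any fixed relative size, not as a pointwise derivative, and no rate of convergence is given.
- The result is asymptotic as $T\to0$. It does not bear on the $T^{2/3}$ regime or the transition temperatures reported in [1].
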